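\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notes}[thm]{Notes}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fn}{\bbF_n^+}
\newcommand{\fw}{\bbF_\omega}
\newcommand{\fwk}{\bbF_{\omega,k}}
\newcommand{\alg}{\fS_{\omega,\Lambda}}

\begin{document}

\title[Reducibility of Noncommutative Bilateral Shifts]
{A short proof of the reducibility theorem for noncommutative bilateral
weighted shifts}
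\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases.} Bilateral weighted shift, reducing
subspace, infinite word, periodicity, free group, Cuntz algebra.}

\begin{abstract}
Kribs proved that a noncommutative bilateral weighted shift is reducible
precisely when its infinite word and its weights are both periodic, and he
described the reducing subspaces in terms of those of the unweighted shift.
We give a short, elementary proof of the complete statement. One computation
shows that a reducing projection is a right convolution supported on the
symmetries of the weights. These form a trivial or infinite cyclic group, so
either the shift is irreducible or its reducing subspaces are indexed by the
measurable subsets of the circle.
\end{abstract}

\maketitle

In \cite{Kribs}, Kribs associated an $n$-tuple of weighted shift operators
with an infinite word $\omega$ and a family of weights $\Lambda$. His main
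result, Theorem~3.10 of that paper, decides when the tuple has a non-trivial
reducing subspace and describes all such subspaces. Our purpose is to derive
this theorem from a single observation: the shifts multiply basis words on
the left, and a projection commuting with them must be a combination of
multiplications on the right that preserve the weights.

The first section reviews earlier work. The second defines the shifts and
proves the observation just made. Kribs's theorem is deduced in the third
section, and the fourth contains two examples and some closing remarks.

\section{Introduction}

A bilateral weighted shift on $\ell^2(\bbZ)$ with positive weights is
reducible if and only if its weight sequence is periodic. This is due to
Kelley \cite{Kelley} and Nikolskii \cite{Nikol}. Halmos \cite{Halmos} gives a
proof that compares the matrix entries of a commuting operator along its
diagonals.

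In several noncommuting variables, the unweighted shifts define atomic, or
permutative, representations of the Cuntz algebra $\mathcal{O}_n$. These were
analyzed by Davidson and Pitts \cite{DP} and by Bratteli and Jorgensen
\cite{BJ}; see also \cite{DHJ,Kaw}. The representation attached to $\omega$ is
irreducible exactly when $\omega$ is not eventually periodic.

Kribs's theorem contains both criteria, and we know of no proof of it other
than the original. That proof treats aperiodic words by a strong limit of range
projections. For periodic words it follows Nikolskii: Zorn's Lemma produces a
maximal partition of the basis compatible with a given reducing subspace, and
three further lemmas identify its cells. Part of the comparison with the
unweighted shift is left to the reader.

We instead adapt the matrix method of \cite{Halmos}, indexing the diagonals by
the free group. The first step, commuting a reducing projection past
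$T_i^*T_i$, also appears in \cite[Proposition~2.5]{Kribs}, and the resulting
formula is modelled on the familiar description of the commutant of a regular
representation. What we add is that this one computation handles periodic and
aperiodic words together and also yields the reducing subspaces themselves.
None of the results quoted above is used. We need only Fourier series and the
spectral theorem for multiplication by $z$ on $L^2(\bbT)$.

\section{Noncommutative Bilateral Weighted Shifts}

The definitions are those of \cite{Kribs}. Fix $1\leq n\leq\infty$. Let
$\bbF_n$ be the free group on the letters $1,\ldots,n$, with unit $\phi$, and
let $\fn$ be the unital semigroup of positive words.

\begin{defn}
For an infinite word $\omega=i_1i_2\cdots$ in these letters, put
$\omega_0=\phi$, $\omega_m=i_1\cdots i_m$, and
\[
\fw=\{v\omega_m^{-1}: v\in\fn,\ m\geq0\}\subseteq\bbF_n .
\]
Let $\cK_\omega=\ell^2(\fw)$, with standard basis $\{\xi_u\}$. Given weights
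$\Lambda=\{\lambda_u\}_{u\in\fw}$, the \emph{bilateral weighted shift}
$T=(T_1,\ldots,T_n)$ is defined by
\[
T_i\xi_u=\lambda_{iu}\xi_{iu}\qquad(u\in\fw).
\]
The unital weak operator topology closed algebra generated by the $T_i$ is
denoted by $\alg$. When all weights equal $1$ we write $S$ and $\fS_\omega$.
\end{defn}

As in \cite{Kribs}, we assume throughout that each $T_i$ is bounded and that
$\lambda_u>0$ for all $u$.

\begin{notes}\label{notes}
(i) Since $\omega_m^{-1}=i_{m+1}\omega_{m+1}^{-1}$, the integer $m$ in an
expression $v\omega_m^{-1}$ can be increased at will. Hence every element of
$\fw$ has the form $iu$ with $i$ a letter and $u\in\fw$, and the graph on $\fw$
with edges $\{u,iu\}$ is connected.

(ii) We call $\omega$ \emph{periodic} if $\omega=v_0v_0\cdots$ with
$v_0\in\fn$; the word $v_0$ is always taken \emph{primitive}, that is, not a
proper power. We call $\omega$ \emph{aperiodic} if no tail of it is periodic.
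In the remaining case $\omega=a\omega'$ with $a\in\fn$ and $\omega'$ periodic.
Then $\fw a=\bbF_{\omega'}$, and the unitary $\xi_u\mapsto\xi_{ua}$ carries $T$
to the shift on $\cK_{\omega'}$ with weights $\lambda'_{ua}=\lambda_u$.
Following \cite{Kribs}, we make this replacement, so that $\omega$ is either
periodic or aperiodic.
\end{notes}

\begin{defn}
An element $g\in\bbF_n$ is a \emph{symmetry} of $(\omega,\Lambda)$ if
$ug\in\fw$ and $\lambda_{ug}=\lambda_u$ for every $u\in\fw$. Let $\Gamma$ be
the set of symmetries.
\end{defn}

\begin{prop}\label{key}
If $P$ is the projection onto a reducing subspace for $T$, then there are
scalars $c_g$ such that
\[
P\xi_u=\sum_{g\in\Gamma}c_g\,\xi_{ug}\qquad\text{for all }u\in\fw .
\]
In particular, $T$ is irreducible if $\Gamma=\{\phi\}$.
\end{prop}

\begin{proof}
Write $P\xi_u=\sum_g c_g(u)\xi_{ug}$, summing over those $g\in\bbF_n$ with
$ug\in\fw$, and put $c_g(u)=0$ for all other $g$. The operator $T_i^*T_i$ is
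diagonal, with $T_i^*T_i\xi_u=\lambda_{iu}^2\xi_u$, and $P$ preserves its
eigenspaces. So
\begin{equation}\label{eigen}
c_g(u)\neq0\quad\Longrightarrow\quad
ug\in\fw\ \text{ and }\ \lambda_{iug}=\lambda_{iu}\ \text{ for every letter }i.
\end{equation}
Therefore
\[
\lambda_{iu}P\xi_{iu}=T_iP\xi_u
=\sum_g c_g(u)\lambda_{iug}\,\xi_{iug}
=\lambda_{iu}\sum_g c_g(u)\,\xi_{iug},
\]
which says that $c_g(iu)=c_g(u)$ for all $g\in\bbF_n$. As $\fw$ is connected,
$c_g(u)=c_g$ does not depend on $u$. If $c_g\neq0$, the conclusion of
\eqref{eigen} holds for every $u$. Each element of $\fw$ has the form $iu$, so
$g\in\Gamma$.
\end{proof}

The word alone leaves few candidates for a symmetry.

\begin{lem}\label{word}
Suppose $\fw g\subseteq\fw$. If $\omega$ is aperiodic, then $g=\phi$. If
$\omega=v_0v_0\cdots$, then $g=v_0^l$ for some $l\in\bbZ$.
\end{lem}

\begin{proof}
Since $\phi\in\fw$, we have $g=v\omega_m^{-1}$ with $v\in\fn$. For each $N$
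we also have $\omega_N^{-1}g=v'\omega_M^{-1}$ for some $v'\in\fn$ and
$M\geq m$. This rearranges to the identity $v\,i_{m+1}\cdots i_M=\omega_Nv'$
between positive words. As $N$ is arbitrary,
$v\,i_{m+1}i_{m+2}\cdots=\omega$. Thus, with $j=|v|$,
\[
g=\omega_j\omega_m^{-1}\qquad\text{and}\qquad
i_{j+t}=i_{m+t}\quad(t\geq1).
\]
If $\omega$ is aperiodic, this forces $j=m$. If $\omega=v_0v_0\cdots$, then
$j-m$ is a period of the two-sided sequence $\cdots v_0v_0\cdots$, whose least
period is $|v_0|$ by primitivity. So $j-m=l|v_0|$ with $l\in\bbZ$, and
$\omega_j=v_0^l\omega_m$.
\end{proof}

\section{Main Results}

The aperiodic case is now settled.

\begin{prop}\label{aperiodic}
If $\omega$ is aperiodic, then $T$ is irreducible.
\end{prop}

\begin{proof}
Lemma~\ref{word} gives $\Gamma=\{\phi\}$, and Proposition~\ref{key} applies.
\end{proof}

Now let $\omega=v_0v_0\cdots$ and $p=|v_0|$. We first set up the notation in
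which Kribs's description is stated. Extend $i_m$ periodically to all
$m\in\bbZ$, and extend $\omega_m$ by the rule $\omega_m=\omega_{m-1}i_m$. Then
$\omega_{m+p}=v_0\omega_m$, and $\omega_m^{-1}\in\fn$ for $m<0$. For
$r\in\bbZ$ put
\[
\bbG_r=\{v\omega_m^{-1}: v\in\fn\setminus\fn i_m,\ \ rp\leq m<(r+1)p\}.
\]
These sets partition $\fw$. Indeed, among the expressions $u=v\omega_m^{-1}$
with $v\in\fn$ and $m\in\bbZ$, one with $v$ shortest has $v\notin\fn i_m$. It is
the only such expression, because $v\omega_m^{-1}=v'\omega_{m'}^{-1}$ with
$m'<m$ gives $v=v'i_{m'+1}\cdots i_m$. Also $\bbG_r=\bbG_0v_0^{-r}$, and so
$\fw v_0=\fw$. For each $k\geq1$ it follows that $\fw$ is the disjoint union of
the cosets
\[
\cJ_{u,k}=\{uv_0^{kl}:l\in\bbZ\},\qquad
u\in\fwk:=\bbG_0\cup\cdots\cup\bbG_{k-1}.
\]

\begin{defn}
The weights have \emph{period} $k\geq1$ if they are constant on each
$\cJ_{u,k}$, that is, if $v_0^k\in\Gamma$. The pair $(\omega,\Lambda)$ is
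\emph{doubly-periodic} if $\omega$ is periodic and the weights have some period.
\end{defn}

Sending $\xi_{uv_0^{kl}}$ to the function $z^l$ in the $u$th summand gives an
identification
\begin{equation}\label{coords}
\cK_\omega=\bigoplus_{u\in\fwk}L^2(\bbT).
\end{equation}
For measurable $E\subseteq\bbT$, let $\cH_{E,k}$ be the subspace
$\bigoplus_{u\in\fwk}L^2(E)$. It determines $E$ up to a null set.

\begin{thm}\label{periodic}
Let $\omega$ be periodic. If the weights have no period, then $T$ is
irreducible. If they have period $k$, then every $\cH_{E,k}$ reduces $T$. If
$k$ is the least period, then $T$ has no other reducing subspaces.
\end{thm}

\begin{proof}
By Lemma~\ref{word} and the equality $\fw v_0=\fw$, the set $\Gamma$ is a
subgroup of the cyclic group generated by $v_0$. If the weights have no period
it is trivial, and Proposition~\ref{key} shows that $T$ is irreducible.

Suppose $k$ is a period. The unitary $R\xi_w=\xi_{wv_0^k}$, $w\in\fw$, then
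commutes with each $T_i$. In \eqref{coords} it is multiplication by $z$ on every
summand. Its spectral subspaces are the $\cH_{E,k}$, so these reduce $T$.

Suppose $k$ is the least period, so that $v_0^k$ generates $\Gamma$, and let $P$
be a reducing projection. With the scalars of Proposition~\ref{key}, put
$f=\sum_l c_{v_0^{kl}}z^l\in L^2(\bbT)$. That proposition says that, on each
summand of \eqref{coords}, $P$ sends $z^l$ to $fz^l$. Hence $Ph=fh$ for every
$h$ in the summand, both sides being continuous from $L^2$ to $L^1$. Since
$P^2=P$ we get $f^2=f$. So $f$ is the characteristic function of a set $E$, and
$P$ has range $\cH_{E,k}$.
\end{proof}

It remains to express this in the form given in \cite{Kribs}. Write $Q_\cJ$ for
the projection onto $\ell^2(\cJ)$. For $v=j_1\cdots j_s\in\fn$ put
$v(S)=S_{j_1}\cdots S_{j_s}$, and for a reduced word $u=v\omega_m^{-1}$,
$m\geq0$, put $u(S)=v(S)\omega_m(S)^*$. Let $\cK_{\omega,k}$ be the closed span
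of the vectors $\xi_{uv_0^{kl}}$ with $u\in\bbG_0$ and $l\in\bbZ$, and define
the unitary
\[
U_{\omega,k}:\cK_{\omega,k}\to\cK_\omega,\qquad
U_{\omega,k}\,\xi_{uv_0^{kl}}=\xi_{uv_0^l}.
\]
(Our $\bbG_r$ and $\bbG_0v_0^l$ are the sets $\bbG_r^{(0)}$ and $\bbG_0^{(l)}$
in Kribs's definitions of $P_r$ and $U_{\omega,k}$.)

\begin{thm}[Kribs]\label{main}
The following are equivalent.
\begin{itemize}
\item[$(i)$] $\alg$ has a non-trivial reducing subspace.
\item[$(ii)$] $T$ has a non-trivial joint reducing subspace.
\item[$(iii)$] $(\omega,\Lambda)$ is doubly-periodic.
\end{itemize}
Suppose these hold, and let $k$ be the least period. Then every reducing
subspace $\cH$ satisfies
\begin{equation}\label{form}
\cH=\bigoplus_{u\in\fwk}Q_{\cJ_{u,k}}\cH=\bigoplus_{r=0}^{k-1}P_r\cH,
\end{equation}
where the projections
\begin{equation}\label{projns}
P_r=\sum_{u\in\bbG_r}Q_{\cJ_{u,k}}
=\sum_{u\in\bbG_r}u(S)\,Q_{\cJ_{\phi,k}}\,u(S)^*
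\end{equation}
commute with the projection onto $\cH$. Moreover
$P_0\cH\subseteq\cK_{\omega,k}$, and $\cH\mapsto U_{\omega,k}P_0\cH$ is a
bijection from the reducing subspaces of $\alg$ onto those of $\fS_\omega$.
\end{thm}

\begin{proof}
A projection commutes with $\alg$ exactly when it commutes with each $T_i$, so
$\alg$ and $T$ have the same reducing subspaces. The equivalence with $(iii)$
follows from Proposition~\ref{aperiodic} and Theorem~\ref{periodic}.

By Theorem~\ref{periodic}, the reducing subspaces are the $\cH_{E,k}$. The
$Q_{\cJ_{u,k}}$ are the coordinate projections in \eqref{coords}, which gives
\eqref{form} and the commutation statement. If $u=v\omega_m^{-1}$ and $g$ is a
power of $v_0$, then $\omega_m^{-1}g\in\fw$, whence $u(S)\xi_g=\xi_{ug}$. This
gives the second equality in \eqref{projns}.

Finally, $P_0\cH_{E,k}=\bigoplus_{u\in\bbG_0}L^2(E)$ lies in $\cK_{\omega,k}$.
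The unitary $U_{\omega,k}$ sends $z^l$ in the $u$th summand of \eqref{coords} to
$z^l$ in the $u$th summand of the same decomposition for $k=1$. Therefore
\begin{equation}\label{corresp}
U_{\omega,k}P_0\cH_{E,k}=\cH_{E,1}.
\end{equation}
By Theorem~\ref{periodic} applied to $S$, whose least period is $1$, the
$\cH_{E,1}$ are precisely the reducing subspaces of $\fS_\omega$.
\end{proof}

\begin{rem}
The statement in \cite{Kribs} speaks of weights ``of period $k$''.
Equation~\eqref{corresp} holds for every period $k$, so each reducing subspace
$\cH'$ of $\fS_\omega$ gives a reducing subspace $\cH$ of $\alg$ with
$P_0\cH=U_{\omega,k}^*\cH'$, whether or not $k$ is least. In \eqref{form},
however, $k$ must be the least period, as Example~\ref{least} shows.
\end{rem}

\section{Periodic Examples}

In both examples $n=2$ and $\omega=222\cdots$, so that $v_0=2$ and
$\bbG_0=\{\phi\}\cup\bbF_2^+1$.

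\begin{eg}
Let $\{b_j\}_{j\in\bbZ}$ be a bounded positive sequence. Give the vertex
$1v_0^j$ the weight $b_j$, and give every other vertex the weight $1$. The
weights have period $k$ exactly when $\{b_j\}$ does. Thus altering the single
weight $b_0$ in the unweighted shift makes it irreducible, although the weights
along the path $\{v_0^j\}$ remain constant.
\end{eg}

\begin{eg}\label{least}
The unweighted shift has period $2$ as well as period $1$. Let $E$ be the upper
half of the circle, and let $P$ project onto the reducing subspace $\cH_{E,1}$.
Then $\langle P\xi_\phi,\xi_{v_0}\rangle=\widehat{\chi_E}(1)\neq0$. Since
$\phi\in\cJ_{\phi,2}$ and $v_0\notin\cJ_{\phi,2}$, the projection $P$ does not
commute with $Q_{\cJ_{\phi,2}}$. So \eqref{form} fails for $k=2$.
\end{eg}

\subsection{Concluding Remarks}

A von Neumann algebra is generated by its projections, so the results above
identify the commutant of $\{T_i,T_i^*\}$. It is $L^\infty(\bbT)$, acting
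identically on the summands of \eqref{coords} for the least period $k$, when
$(\omega,\Lambda)$ is doubly-periodic, and it consists of the scalars otherwise.
The adjoints are needed for \eqref{eigen}, and our method does not answer the
following question.

\begin{prob}
For which pairs $(\omega,\Lambda)$ does $\alg$ commute with a non-trivial
idempotent that is not required to be selfadjoint?
\end{prob}

\end{document}
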